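\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Lb}{\mathbf L}
\newcommand{\fb}{\mathbf f}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\Iso}{\operatorname{Iso}}

\title[$L$-functions of cyclic covers modulo prime powers]
{$L$-functions of cyclic covers modulo prime powers, independence in large genus and isogeny classes}
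\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G20, 11M38, 11T24, 14G10}

\begin{document}

\begin{abstract}
We determine the range in which the random Euler product of Kurlberg and Rudnick describes, modulo a power of $2$, the $L$-function of a hyperelliptic curve of large genus $g$ over a fixed finite field of odd order. The first $K$ coefficients follow the model in total variation if and only if $K=o(g)$. The same holds for cyclic covers of prime degree $\ell$, modulo powers of $\ell$. We also show that, over large fields $\F_q$, the known parity restrictions on Weil polynomials of hyperelliptic Jacobians have almost no counterpart on the exponential scale modulo higher powers of $2$. As a consequence, these Jacobians meet at least $(\log q)^{(1-\varepsilon)g}$ isogeny classes when $q$ and then $g$ are large. The proofs treat the Euler product as a polynomial map of bounded degree in the Frobenius elements, and each large ramified prime as a source of randomness with small bias.
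\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the results}

We work over a finite field $\F_q$. A prime of $\F_q[x]$ is a monic irreducible polynomial, and $|a|=q^{\deg a}$.

\subsection{The random Euler product}\label{subsec:model}

Let $\ell$ be a prime number dividing $q-1$. Let $\zeta$ generate the group $\mu_\ell$ of complex $\ell$th roots of unity, and put
\[\Oc=\Z[\zeta],\qquad \lambda=1-\zeta.\]
The main example is $\ell=2$, where $\Oc=\Z$ and $\lambda=2$. We identify $\mu_\ell$ with a subgroup of $\F_q^\times$, and write $\chi_f(Q)\in\mu_\ell\cup\{0\}$ for the power residue symbol $f^{(|Q|-1)/\ell}\bmod Q$.

Let $f$ be uniformly distributed in the set $\Hc_n$ of monic squarefree polynomials of degree $n$. The zeta function of the affine curve $y^\ell=f(x)$ is the product of $(1-qT)^{-1}$ and of the $\ell-1$ Galois conjugates of
\[L(f,T)=\prod_Q\left(1-\chi_f(Q)T^{\deg Q}\right)^{-1}\in\Oc[T].\]
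For $q$ fixed and $n\to\infty$, Kurlberg and Rudnick \cite{KR09} showed in the case $\ell=2$ that the symbols $\chi_f(Q)$ at the primes of degree one become independent. See \cite{BDFL10} for covers of higher degree and \cite{YZ26} for points over extension fields. The resulting model for $L(f,T)$ is
\[\Lb(T)=\prod_Q\left(1-X_QT^{\deg Q}\right)^{-1}\in\Oc[[T]],\]
where the $X_Q$ are independent, $X_Q=0$ with probability $1/(|Q|+1)$, and $X_Q$ is otherwise uniform in $\mu_\ell$.

How many coefficients of $L(f,T)$ does this model describe simultaneously? The first $K$ of them depend on $f$ modulo the product of all primes of degree at most $K$. That product has degree $\asymp q^K$, so equidistribution of $f$ in residue classes reaches no further than $K\approx\log_qn$. Our first result answers the question completely for the coefficients modulo a fixed power of $\ell$.

For $F\in\Oc[[T]]$, let $[F]_{s,K}$ be the class of $F$ modulo $(\lambda^{s+1},T^{K+1})$. Let $f_{\le K}$ be the product of the primes of degree at most $K$ dividing $f$. Its counterpart $\fb_{\le K}$ is the product of the primes of degree at most $K$ with $X_Q=0$.

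\begin{theorem}[Range of the model]\label{thm:model}
Let $s\ge0$ and $1\le K\le n$ be integers.
\begin{enumerate}
\item With an absolute implied constant,
\[\TV\Big(\big(f_{\le K},[L(f,T)]_{s,K}\big),\ \big(\fb_{\le K},[\Lb(T)]_{s,K}\big)\Big)\ll 2^s\left(\frac Kn\right)^{1/8}.\]
\item For every $\varepsilon>0$ there is $c(\varepsilon)>0$ such that, if $K\ge\varepsilon n$ and $n$ is large in terms of $\varepsilon$,
\[\TV\big([L(f,T)]_{s,K},\ [\Lb(T)]_{s,K}\big)\ge c(\varepsilon).\]
\end{enumerate}
Thus, for fixed $s$, the distance in \textup{(2)} tends to $0$ as $n\to\infty$ if and only if $K=o(n)$.
\end{theorem}

For hyperelliptic curves this has a simple meaning. Let $V_k(f)$ be the number of primes of degree $k$ that split in $\F_q(x,\sqrt f)$.

\begin{corollary}\label{cor:split}
Let $q$ be odd and let $s\ge1$ be fixed. If $J\le K$, $J\to\infty$ and $K=o(n)$, the law of
\[\big(V_k(f)\bmod 2^s\big)_{J\le k\le K}\]
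is at total variation distance $o(1)$ from the uniform law on $(\Z/2^s)^{K-J+1}$.
\end{corollary}

\begin{remark}
Without reduction modulo $\lambda^{s+1}$, the model fails much earlier. Take $\ell=2$ and fix $q$. Given the $X_Q$ with $\deg Q<k$, the $k$th coefficient of $\Lb$ is a translate of $\sum_{\deg Q=k}X_Q$, and takes each value with probability $O((k/q^k)^{1/2})$. Each value of the first $K$ coefficients therefore has probability at most $q^{-K^2/4+O(K\log K)}$. As $|\Hc_n|\le q^n$, the distance between the laws of the unreduced coefficients tends to $1$ for $K\ge3\sqrt n$.
\end{remark}

\subsection{Weil polynomials of hyperelliptic Jacobians}\label{subsec:Weil}

Now $q$ is any prime power. A hyperelliptic curve is a smooth projective geometrically connected curve $C/\F_q$ of genus $g\ge2$ with a separable map of degree two to the projective line. Let $L_C(T)$ be the numerator of its zeta function, and put
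\[N_s(q,g)=\#\big\{L_C(T)\bmod 2^{s+1}:\ C\text{ hyperelliptic of genus }g\big\}.\]
The functional equation gives $N_s(q,g)\le2^{(s+1)g}$. Costa, Donepudi, Fernando, Karemaker, Springer and West \cite[Section 2]{CDF20} found a severe restriction modulo $2$. For odd $q$, they show that $N_0(q,g)$ is the number of partitions of $2g+2$ into distinct parts, which is only $\exp(O(\sqrt g))$. They also give congruences for point counts modulo higher powers of $2$ \cite[Section 4]{CDF20}. It is natural to ask whether the later binary digits of $L_C$ are restricted as strongly as the first. For large $q$ they are nearly free.

\begin{theorem}[Higher binary digits]\label{thm:digits}
Let $s\ge1$, $g\ge2$ and $\theta=s(s+2)2^{s+1}/\log_2q$. Then
\[s\big((1-\theta)g-s-1\big)\ \le\ \log_2N_s(q,g)\ \le\ sg+O(\sqrt g),\]
with an absolute implied constant. In particular, for fixed $s$,
\[\log_2N_s(q,g)\sim sg\qquad\text{as }q,g\to\infty\text{ in any manner}.\]
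\end{theorem}

Let $\Iso(q,g)$ be the number of isogeny classes over $\F_q$ that contain the Jacobian of a hyperelliptic curve of genus $g$. The result of \cite{CDF20} gives $\Iso(q,g)\ge\exp(c\sqrt g)$ for odd $q$.

\begin{corollary}\label{cor:isogeny}
For all sufficiently large $q$, with an absolute implied constant,
\[\liminf_{g\to\infty}\ \Iso(q,g)^{1/g}\gg\frac{\log q}{(\log\log q)^3}.\]
\end{corollary}

\begin{remark}[What is not proved]
We obtain nothing for moduli prime to $\ell$. The lower bound in Theorem \ref{thm:digits} is empty when $\theta\ge1$. One expects the limit in Corollary \ref{cor:isogeny} to be at least a positive power of $q$, and our method does not give this.
\end{remark}

\subsection{Strategy, earlier work and plan of the paper}

When $q$ is large compared with the genus, the distribution of zeta functions modulo an integer prime to $q$ follows from the Chebotarev density theorem and the integral monodromy group, as in Chavdarov \cite{Cha97} and Kowalski \cite{Kow06}. The error terms grow with the order of that group, and are useless when $q$ is fixed and the genus grows. In the latter regime, moments of traces of Frobenius are computed in \cite{Rud10,EP24}, and statistics of class groups in \cite{EVW16}. For random matrices over finite and local fields, Gorodetsky--Rodgers \cite{GR21} and Pirani \cite{Pir24} prove joint equidistribution of a number of traces proportional to the dimension. Theorem \ref{thm:model} is a statement of that kind for curves. We know of no earlier result on this joint law beyond the logarithmic range.

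The proof rests on two observations. First, modulo $\lambda^{s+1}$, the Euler product is a polynomial map of degree at most $s$ in the vector of symbols $(\chi_f(Q))_Q$, however many primes $Q$ are involved. Second, this vector is multiplicative in $f$. By the Riemann hypothesis for curves, each prime factor of $f$ of degree much larger than $K$ contributes a random vector whose nontrivial Fourier coefficients are very small. If $K=o(n)$, most $f$ have at least $s$ such factors.

We then use Viola's theorem \cite{Vio09} that polynomials of degree $s$ cannot distinguish a sum of $s$ independent variables of small bias from a uniform one. Its relation to non-classical polynomials, which are the kind we meet, is discussed by Bhowmick and Lovett \cite{BL14}. The use of residue symbols as a source of small bias goes back to \cite{AGHP92}. For Theorem \ref{thm:digits} we take instead one very large ramified prime and $s-1$ small ones, and remove the small ones by the Cauchy--Schwarz inequality. The idea of reaching higher $2$-adic digits through a cube of quadratic twists is familiar from Smith's work on Selmer groups \cite{Smi17}; see \cite{KPS26} for $2$-adic methods over $\F_q(x)$.

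Section \ref{sec:Euler} contains the polynomial interpretation, the deduction of Corollary \ref{cor:split} and the proof of Theorem \ref{thm:model}(2). In Section \ref{sec:Weil} we reduce Theorem \ref{thm:digits} and Corollary \ref{cor:isogeny} to a second equidistribution statement, Theorem \ref{thm:family}. Sections \ref{sec:bias} and \ref{sec:factors} provide the tools, and Section \ref{sec:proofs} proves the two equidistribution theorems.

\subsection{Notations}

We write $e(z)=\exp(2\pi iz)$, and $\TV$ for the total variation distance between the laws of two random variables. The number $\pi(k)$ of primes of degree $k$ satisfies $\sum_{d\mid k}d\pi(d)=q^k$, whence
\begin{equation}\label{eq:ppt}
\max\big(q^k-2q^{k/2},\ q^k/2\big)\le k\pi(k)\le q^k .
\end{equation}
The product of all primes of degree at most $K$ thus has degree at most $2q^K$. For $n\ge2$ we have $|\Hc_n|=q^n(1-1/q)$, so that $\Prob(a\mid f)\le2/|a|$ for every monic $a$.

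\section{Euler products modulo prime powers}\label{sec:Euler}

\subsection{Interpretation as polynomial maps}

\begin{definition}
Let $\varphi:G\to H$ be a map between abelian groups, written multiplicatively. For $h\in G$, put $\Delta_h\varphi(\xi)=\varphi(\xi h)/\varphi(\xi)$. We say that $\varphi$ has \emph{degree at most $s$} if $\Delta_{h_1}\cdots\Delta_{h_{s+1}}\varphi=1$ for all $h_1,\dots,h_{s+1}\in G$.
\end{definition}

Let $\Uc_{s,K}$ be the multiplicative group of the classes $[F]_{s,K}$ with $F\in1+\lambda T\Oc[[T]]$. Its order is $\ell^{sK}$.

\begin{lemma}\label{lem:poly}
For any finite set $\Sc$ of primes, the map
\[\Phi_\Sc:\mu_\ell^\Sc\to\Uc_{s,K},\qquad
\xi\mapsto\left[\prod_{Q\in\Sc}\frac{1-T^{\deg Q}}{1-\xi_QT^{\deg Q}}\right]_{s,K}\]
has degree at most $s$.
\end{lemma}

\begin{proof}
The values lie in $\Uc_{s,K}$ because every element of $\mu_\ell$ is $1$ modulo $\lambda$. It suffices to treat one prime, of degree $k$ say. Regard $\xi,h_1,\dots,h_{s+1}$ as indeterminates. Up to inversion, the iterated difference is
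\[F=\prod_{A\subset\{1,\dots,s+1\}}\Big(1-\xi T^k\prod_{i\in A}h_i\Big)^{(-1)^{|A|}}\in\Z[\xi,h_1,\dots,h_{s+1}][[T]].\]
Setting any one $h_i$ equal to $1$ gives $F=1$. Every coefficient of $F-1$ is therefore divisible in the polynomial ring by each $h_i-1$, and hence by $\prod_i(h_i-1)$. On specializing to elements of $\mu_\ell$ we obtain $F\equiv1\pmod{\lambda^{s+1}}$.
\end{proof}

\begin{lemma}\label{lem:iso}
For $\ell=2$, the map
\[(\Z/2^s)^K\to\Uc_{s,K},\qquad (w_k)_{k\le K}\mapsto\left[\prod_{k\le K}\left(\frac{1-T^k}{1+T^k}\right)^{w_k}\right]_{s,K}\]
is an isomorphism.
\end{lemma}

\begin{proof}
It is well defined since $(1+2a)^{2^s}\equiv1\pmod{2^{s+1}}$. If $k$ is minimal with $w_k\neq0$, the image is $1-2w_kT^k+\cdots\ne1$. So the map is injective, and both groups have order $2^{sK}$.
\end{proof}

\subsection{Split primes: Corollary \ref{cor:split}}

We assume Theorem \ref{thm:model}(1). Let $\Sc$ be the set of primes of degree at most $K$ not dividing $f$. Then
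\begin{equation}\label{eq:LPhi}
[L(f,T)]_{s,K}=\Big[\prod_{Q\in\Sc}(1-T^{\deg Q})^{-1}\Big]_{s,K}\cdot\Phi_\Sc\big((\chi_f(Q))_{Q\in\Sc}\big),
\end{equation}
and the same formula holds in the model. Take $\ell=2$. By Lemma \ref{lem:iso}, the pair $(f_{\le K},[L(f,T)]_{s,K})$ determines the number of inert primes of each degree $k\le K$ modulo $2^s$. It thus determines $V_k(f)\bmod2^s$, and it is enough to prove the corollary in the model.

There the $V_k$ are independent and binomial, with $\pi(k)$ trials and success probability in $[3/8,1/2]$. The nontrivial Fourier coefficients of $V_k\bmod2^s$ are at most $\exp(-c4^{-s}\pi(k))$ in absolute value, for an absolute $c>0$. The distance to the uniform law is then at most $2^s\sum_{k\ge J}\exp(-c4^{-s}\pi(k))=o(1)$.\qed

\subsection{The linear range: Theorem \ref{thm:model}(2)}

It suffices to treat $s=0$. Let $r_d$ be the number of primes of degree $d$ with $\chi_f(Q)=0$, or with $X_Q=0$ in the model. In both cases, the coefficient of $T^k$ in $T\frac{d}{dT}\log L$ is congruent modulo $\lambda$ to $\sum_{d\mid k}d(\pi(d)-r_d)$. By M\"obius inversion, $[L]_{0,K}$ determines $dr_d\bmod\ell$ for all $d\le K$. Hence it determines
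\[Y=\#\{K/2<d\le K:\ \ell\nmid d,\ \ell\nmid r_d\}.\]
For $f\in\Hc_n$ we have $\sum_d dr_d=n$, so $Y<2n/K\le2/\varepsilon$. In the model, the events $\ell\nmid r_d$ are independent, with probability $1/d+O(1/d^2)$. As $K\to\infty$, the variable $Y$ is therefore asymptotically Poisson with mean $(1-1/\ell)\log2\ge\frac12\log 2$, uniformly in $q$ and $\ell$. So the event $Y\ge2/\varepsilon$ has probability at least some $c(\varepsilon)>0$ in the model, and probability $0$ on $\Hc_n$.\qed

\section{Weil polynomials modulo powers of two}\label{sec:Weil}

\subsection{Definitions and a family of curves}

In this section $q$ is arbitrary. We identify a separable quadratic extension of $\F_q(x)$ with its character $\chi$. Thus $\chi(v)$ is $1$, $-1$ or $0$ according as the place $v$ is split, inert or ramified. If the conductor of $\chi$ has degree $2g+2>0$, the extension is the function field of a curve $C$ of genus $g$, and
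\begin{equation}\label{eq:LC}
L_C(T)=\prod_v\left(1-\chi(v)T^{\deg v}\right)^{-1}
=\prod_{\chi(v)\ne0}\left(1-T^{\deg v}\right)^{-1}\prod_{k\ge1}\left(\frac{1-T^k}{1+T^k}\right)^{W_k(\chi)}.
\end{equation}
Here $W_k(\chi)$ is the number of inert places of degree $k$.

\begin{definition}
For $m\ge1$, let $\Ac_m$ be the set of characters of the following extensions.
\begin{itemize}
\item For $q$ odd: $y^2=P$, where $P$ is a prime of degree $2m$.
\item For $q$ even: $y^2+y=R/P$, where $P$ is a prime of degree $m$, and $R\ne0$ is a polynomial of degree less than $m$.
\end{itemize}
A \emph{random} element of $\Ac_m$ is obtained by choosing $P$, or the pair $(P,R)$, uniformly.
\end{definition}

Such a character is ramified only at $P$. Its conductor is $P$ or $P^2$ respectively, and has degree $2m$ in both cases. By \eqref{eq:ppt}, there are at least $q^m/(2m)$ possibilities for $P$. For up to $2s$ independent random elements of $\Ac_m$, it follows that
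\begin{equation}\label{eq:collision}
\Prob(\text{two of them ramify at the same prime})\le4s^2mq^{-m}.
\end{equation}

\begin{theorem}[Equidistribution in a long range of degrees]\label{thm:family}
Let $s,m\ge1$ and $M>3m$ be integers, and suppose that $q\ge2^{8s}$. Put
\[I=\{k:\ 2m<k\le M-m\}.\]
Let $\chi_0\in\Ac_M$ and $\chi_1,\dots,\chi_{s-1}\in\Ac_m$ be random and independent, and let $\chi=\chi_0\cdots\chi_{s-1}$. Then every nontrivial Fourier coefficient of the law of
\[\big(W_k(\chi)\bmod2^s\big)_{k\in I}\in(\Z/2^s)^I\]
has absolute value at most $q^{-m/2^s}$.
\end{theorem}

This is proved in Section \ref{subsec:prooffamily}. We record that $q\ge2^{8s}$ implies
\begin{equation}\label{eq:qlarge}
q^{m/2}\ge m\sqrt q\ge12s^2m,\qquad q^m\ge mq\ge2^{s+1}sm.
\end{equation}

\subsection{Counting: Theorem \ref{thm:digits} and Corollary \ref{cor:isogeny}}

\begin{proof}[Proof of Theorem \ref{thm:digits}]
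For the upper bound we argue as in \cite{CDF20}. By \eqref{eq:LC}, the class of $L_C$ modulo $2$ depends only on the degrees of the ramified places. These form a partition of an integer at most $2g+2$, which leaves $\exp(O(\sqrt g))$ possibilities. By the functional equation, each has at most $2^{sg}$ lifts to a class of some $L_C$ modulo $2^{s+1}$.

For the lower bound we may assume $(1-\theta)g-s-1>0$. Then $\theta<1$, so $q\ge2^{8s}$. We apply Theorem \ref{thm:family} with
\[m=\left\lceil\frac{2^{s+1}sg}{\log_2q}\right\rceil,\qquad M=g+1-(s-1)m.\]
This is allowed, since
\[|I|=M-3m=g+1-(s+2)m\ge(1-\theta)g-s-1>0.\]
Put $\beta=q^{-m/2^s}$, so that $\beta\le2^{-2sg}$. By Fourier inversion, each element of $(\Z/2^s)^I$ is attained with probability at least $2^{-s|I|}-\beta$. By \eqref{eq:collision} and \eqref{eq:qlarge}, the primes at which the $\chi_i$ ramify are distinct outside an event of probability at most $q^{-m/2}\le\beta$. Since $2\beta<2^{-sg}\le2^{-s|I|}$, each element of $(\Z/2^s)^I$ is attained by a character $\chi$ for which these primes are distinct.

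The conductor of such a $\chi$ has degree $2M+2(s-1)m=2g+2$, so $\chi$ defines a hyperelliptic curve $C$ of genus $g$. The first product on the right of \eqref{eq:LC} is the same for all these curves. By Lemma \ref{lem:iso}, the class of $L_C$ modulo $2^{s+1}$ then determines every $W_k(\chi)\bmod2^s$. Hence $N_s(q,g)\ge2^{s|I|}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:isogeny}]
Curves with isogenous Jacobians have the same $L_C$, so $\Iso(q,g)\ge N_s(q,g)$. Let $s$ be maximal with $s^2(s+2)2^{s+1}\le\log_2q$. Then $s\theta\le1$, and the lower limit is at least $2^{s-1}$. Finally, $s\ll\log\log q$, and maximality gives $2^s\gg s^{-3}\log q$.
\end{proof}

\section{Random variables of small bias}\label{sec:bias}

\begin{definition}
A random variable $Y$ in a finite abelian group $G$ is \emph{$\delta$-biased} if $|\E\psi(Y)|\le\delta$ for every nontrivial character $\psi$ of $G$.
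\end{definition}

\subsection{The symbols attached to one large prime}

We use Weil's theorem in two forms (see \cite[Chapters 4, 5 and 9]{Ros02}). If $\psi$ is a nontrivial Dirichlet character modulo $D$, then
\begin{equation}\label{eq:Weil1}
\Big|\sum_{\deg P\mid d}\deg P\cdot\psi(P)^{d/\deg P}\Big|\le(\deg D-1)q^{d/2}.
\end{equation}
If $\psi$ is a quadratic character as in Section \ref{sec:Weil}, with conductor of degree $c>0$, then
\begin{equation}\label{eq:Weil2}
\Big|\sum_{\deg v\mid d}\deg v\cdot\psi(v)^{d/\deg v}\Big|\le(c-2)q^{d/2}.
\end{equation}

\begin{lemma}\label{lem:bias}
Let $\Sc$ be a set of primes of degree at most $K$.
\begin{enumerate}
\item Suppose that $\ell\mid q-1$. If $P$ is a uniformly random prime of degree $d>K$, then $(\chi_P(Q))_{Q\in\Sc}\in\mu_\ell^\Sc$ is $8q^{K-d/2}$-biased.
\item Let $q$ be arbitrary. If $\chi$ is a random element of $\Ac_M$ with $M>K$, then $(\chi(Q))_{Q\in\Sc}\in\{\pm1\}^\Sc$ is $8q^{K-M}$-biased.
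\end{enumerate}
\end{lemma}

\begin{proof}
(1) A nontrivial character of $\mu_\ell^\Sc$ sends the vector to $\psi(P)=\prod_Q\chi_P(Q)^{a_Q}$, where the $a_Q$ are not all divisible by $\ell$. This is a nontrivial Dirichlet character modulo $\prod_{Q\in\Sc}Q$, a polynomial of degree at most $2q^K$. The terms of \eqref{eq:Weil1} with $\deg P<d$ contribute at most $2q^{d/2}$. Hence
\[d\,\Big|\sum_{\deg P=d}\psi(P)\Big|\le4q^{K+d/2},\]
and we divide by $d\pi(d)\ge q^d/2$.

(2) For odd $q$ this is (1) with $\ell=2$ and $d=2M$. Let $q$ be even, and let $D$ be the product of a nonempty subset of $\Sc$. Put $\eta(a)=(-1)^{\operatorname{Tr}_{\F_q/\F_2}(a)}$, and let $\alpha\in\F_{q^M}$ be a root of $P$. The differential $(R/P)\,dD/D$ is regular at infinity, so the residue theorem gives
\[\prod_{Q\mid D}\chi(Q)=\eta\Big(\sum_{D(b)=0}\frac{R(b)}{P(b)}\Big)
=\eta\Big(\operatorname{Tr}_{\F_{q^M}/\F_q}\frac{R(\alpha)D'(\alpha)}{P'(\alpha)D(\alpha)}\Big).\]
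For fixed $P$, the element $R(\alpha)$ is uniform in $\F_{q^M}^\times$. The average over $R$ is therefore $-1/(q^M-1)$ unless $P\mid D'$. As $D$ is squarefree and nonconstant, $D'\ne0$, and at most $2q^K/M$ primes of degree $M$ divide it. The bias is thus at most $4q^{K-M}+2q^{-M}\le8q^{K-M}$.
\end{proof}

\subsection{Products of independent variables}

The next result and its proof are due to Viola \cite{Vio09}, for polynomials over a finite field. We give the argument because we need it for all maps of bounded degree on a finite abelian group.

\begin{proposition}\label{prop:Viola}
Let $s\ge1$, let $Y_1,\dots,Y_s$ be independent $\delta$-biased variables in a finite abelian group $G$, and let $U$ be uniform in $G$. If $\varphi$ is a map of degree at most $s$ from $G$ to the unit circle, then
\[\big|\E\varphi(Y_1\cdots Y_s)-\E\varphi(U)\big|\le16\,\delta^{2^{1-s}}.\]
\end{proposition}

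\begin{proof}
We may assume $0<\delta\le1$. For $s=1$, the map $\varphi$ is a constant times a character, and the claim is clear. Suppose that it holds for $s$, and put $\epsilon=16\delta^{2^{1-s}}$. Let $\varphi$ have degree at most $s+1$. Write
\[W=Y_1\cdots Y_s,\qquad Y=Y_{s+1},\qquad\beta=\E\varphi(U),\qquad\gamma=\E\varphi(WY).\]
For $a,b\in G$, the map $\xi\mapsto\varphi(\xi a)\overline{\varphi(\xi b)}$ has degree at most $s$, so
\begin{equation}\label{eq:ind}
\big|\E\,\varphi(Wa)\overline{\varphi(Wb)}-\E\,\varphi(Ua)\overline{\varphi(Ub)}\big|\le\epsilon.
\end{equation}
Let $U'$ and $Y'$ be copies of $U$ and $Y$, with $W,Y,Y',U,U'$ independent. Averaging \eqref{eq:ind} over $(a,b)=(Y,U')$ gives
\[|\beta|\,|\gamma-\beta|\le\epsilon.\]
Averaging it over $(a,b)=(Y,Y')$, and using the Cauchy--Schwarz inequality and Parseval's identity, gives
\[|\gamma|^2\le\E\,\varphi(WY)\overline{\varphi(WY')}
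\le\sum_\psi|\widehat\varphi(\psi)|^2|\E\psi(Y)|^2+\epsilon\le|\beta|^2+\delta^2+\epsilon.\]
If $|\beta|\ge\sqrt\epsilon$, the first inequality gives $|\gamma-\beta|\le\sqrt\epsilon$. Otherwise the second gives $|\gamma|\le\sqrt{3\epsilon}$, since $\delta^2\le\epsilon$. In both cases $|\gamma-\beta|\le4\sqrt\epsilon=16\delta^{2^{-s}}$.
\end{proof}

\begin{corollary}\label{cor:Viola}
In the same setting, let $H$ be a finite abelian group, let $\Phi:G\to H$ have degree at most $s$, and let $\xi_0\in G$. Then
\[\TV\big(\Phi(\xi_0Y_1\cdots Y_s),\ \Phi(U)\big)\le8|H|^{1/2}\delta^{2^{1-s}}.\]
\end{corollary}

\begin{proof}
The variable $\xi_0Y_1$ is again $\delta$-biased. Apply Proposition \ref{prop:Viola} to $\psi\circ\Phi$ for each character $\psi$ of $H$. By the Cauchy--Schwarz inequality and Parseval's identity, the distance between two laws on $H$ is at most $\frac12|H|^{1/2}$ times the largest difference of their Fourier coefficients.
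\end{proof}

\section{Small and large prime factors}\label{sec:factors}

We return to the setting of Section \ref{subsec:model}. All implied constants in this section are absolute.

\subsection{Small prime factors}

The following is a version for squarefree polynomials of an estimate of Arratia, Barbour and Tavar\'e \cite{ABT93}.

\begin{lemma}\label{lem:small}
For $1\le K\le n$, we have $\TV(f_{\le K},\fb_{\le K})\ll K/n$.
\end{lemma}

\begin{proof}
We may assume $n\ge4K$. Let $q^mh(m)$ be the number of monic squarefree polynomials of degree $m$ without prime factors of degree at most $K$. Thus $h(0)=1$ and $h(1)=\dots=h(K)=0$. The logarithmic derivative of
\[\sum_{m\ge0}h(m)z^m=\prod_{\deg Q>K}\big(1+(z/q)^{\deg Q}\big)\]
gives
\[mh(m)=\sum_{K<k\le m}a_kh(m-k),\qquad a_k=q^{-k}\sum_{d\mid k,\ d>K}(-1)^{k/d-1}d\pi(d).\]
Since $|a_k|\le1$, induction shows that $h(m)\le1/(K+1)$ for all $m\ge1$. Since $a_k=1+O(q^{-k/2})$ for $k>K$, we also have
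\[mh(m)=S(m)+O(1/K),\qquad\text{where}\quad S(m)=\sum_{0\le i<m-K}h(i)\le m/K.\]
For $0\le j\le n/2$ we have $0\le S(n)-S(n-j)\le j/K$. Consequently
\begin{equation}\label{eq:Lip}
|h(n)-h(n-j)|\ll\frac{j+1}{nK}\qquad(0\le j\le n/2).
\end{equation}

Let $\nu$ and $\mu$ be the laws of $f_{\le K}$ and $\fb_{\le K}$, and put $B=\prod_{\deg Q\le K}(1+1/|Q|)$, so that $B\ll K$. For a squarefree product $a$ of primes of degree at most $K$,
\[\mu(a)=\frac1{B|a|},\qquad\nu(a)=w(\deg a)\mu(a),\qquad\text{where}\quad w(j)=\frac{B\,h(n-j)}{1-1/q}\]
and $h$ vanishes at negative integers. The mean of $\deg a$ is at most $2K$ under both laws, so both give mass $O(K/n)$ to the event $\deg a>n/2$. We have $w(0)\ll1$, and \eqref{eq:Lip} gives $|w(j)-w(0)|\ll(j+1)/n$ for $j\le n/2$. It follows that
\[\sum_a|\nu(a)-w(0)\mu(a)|\ll K/n.\]
As both laws have mass one, $|w(0)-1|\ll K/n$, and the lemma follows.
\end{proof}

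\subsection{Large prime factors}

\begin{lemma}\label{lem:large}
Let $s\ge1$, $1\le K\le n$ and $u=n/K$. Outside an event of probability $O(2^su^{-1/8})$, the polynomial $f\in\Hc_n$ has at least $s$ prime factors of degree greater than $K\sqrt u$, and no two such factors have the same degree.
\end{lemma}

\begin{proof}
We may assume that $u$ is large. Put $K_1=\lfloor Ku^{1/2}\rfloor$ and $K_2=\lfloor Ku^{3/4}\rfloor$. A repeated degree above $K_1$ has probability at most
\[\sum_{d>K_1}\pi(d)^2q^{-2d}\le\sum_{d>K_1}d^{-2}\ll u^{-1/2}.\]
In the model, let $N$ be the number of primes with $K_1<\deg Q\le K_2$ and $X_Q=0$. Then
\[\Prob(N<s)\le2^s\,\E\,2^{-N}=2^s\prod_{K_1<\deg Q\le K_2}\Big(1-\frac1{2(|Q|+1)}\Big)\ll2^s\Big(\frac{K_1}{K_2}\Big)^{1/2}\ll2^su^{-1/8}.\]
By Lemma \ref{lem:small}, applied with $K_2$, the corresponding probability for $f$ differs from this by $O(u^{-1/4})$.
\end{proof}

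\section{Proof of the equidistribution theorems}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:model}(1) (the full family)}

The case $s=0$ follows from the case $s=1$, so let $s\ge1$. Put $u=n/K$. We may assume that $u$ exceeds a large absolute constant and that $2^s\le u^{1/8}$, as the bound is trivial otherwise.

Suppose that $f$ has the property in Lemma \ref{lem:large}. Write $f=f_0P_1\cdots P_s$, where the $P_i$ are its $s$ prime factors of largest degree, with degrees $d_1>\dots>d_s>K\sqrt u$. Every prime factor of $f_0$ has degree less than $d_s$. Replacing the $P_i$ by any primes of the same degrees preserves both the property and the decomposition. Hence, conditionally on $(f_0,d_1,\dots,d_s)$, the $P_i$ are independent and uniform among the primes of degree $d_i$.

The conditioning fixes $a=f_{\le K}$, and so the set $\Sc$ of primes of degree at most $K$ not dividing $a$. In $G=\mu_\ell^\Sc$ we have
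\[(\chi_f(Q))_{Q\in\Sc}=\xi_0Y_1\cdots Y_s,\qquad \xi_0=(\chi_{f_0}(Q))_{Q\in\Sc},\quad Y_i=(\chi_{P_i}(Q))_{Q\in\Sc}.\]
By Lemma \ref{lem:bias}(1), the $Y_i$ are $\delta$-biased with
\[\delta=8q^{K-K\sqrt u/2}\le q^{-K\sqrt u/4}.\]
In the model, conditionally on $\fb_{\le K}=a$, the vector $(X_Q)_{Q\in\Sc}$ is uniform in $G$. We now combine \eqref{eq:LPhi}, Lemma \ref{lem:poly} and Corollary \ref{cor:Viola}. Since $\ell<q$, the conditional laws of $[L(f,T)]_{s,K}$ and $[\Lb(T)]_{s,K}$ are at distance at most
\[8\,\ell^{sK/2}\delta^{2^{1-s}}\le8\,q^{\frac K2(s-2^{-s}\sqrt u)}\le8\,q^{\frac K2(s-u^{3/8})}\ll\frac1u.\]
The excluded $f$ have probability $O(2^su^{-1/8})$. The laws of $f_{\le K}$ and $\fb_{\le K}$ are at distance $O(1/u)$ by Lemma \ref{lem:small}. Adding these three errors proves the result.\qed

\subsection{Proof of Theorem \ref{thm:family} (one large ramified prime)}\label{subsec:prooffamily}

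Let $\Sc$ be the set of primes with degree in $I$. All the $\chi_i$ are unramified on $\Sc$. A nontrivial character of $(\Z/2^s)^I$ has the form
\[(w_k)\mapsto e\Big(2^{-t}\sum_{k\in I}c_kw_k\Big),\]
where $1\le t\le s$ and the integers $c_k$ are not all even. Write $c_Q=c_{\deg Q}$. As $W_k(\chi)=\frac12\sum_{\deg Q=k}(1-\chi(Q))$, we have to bound
\[\Big|\E\,e\Big(-2^{-t-1}\sum_{Q\in\Sc}c_Q\,\chi_0(Q)\cdots\chi_{s-1}(Q)\Big)\Big|.\]
We fix $\chi_t,\dots,\chi_{s-1}$, call their product $\rho$, and bound the absolute value $\Sigma$ of the conditional expectation uniformly in $\rho$.

Let $\chi_1',\dots,\chi_{t-1}'$ be independent copies of $\chi_1,\dots,\chi_{t-1}$. After $t-1$ applications of the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
\Sigma^{2^{t-1}}\le\Big|\E\,e\Big(-2^{-t-1}\sum_{Q\in\Sc}c_Q\,\rho(Q)\chi_0(Q)\prod_{i=1}^{t-1}\big(\chi_i(Q)-\chi_i'(Q)\big)\Big)\Big|.
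\end{equation}
For $t=1$ the product is empty and this is an equality. In general the product equals $\pm2^{t-1}$ if $\chi_i(Q)\ne\chi_i'(Q)$ for all $1\le i<t$, and $0$ otherwise. In the first case, the prime $Q$ contributes the factor
\[e\big(\pm c_Q\chi_0(Q)/4\big)=e(\pm c_Q/4)\,\chi_0(Q)^{c_Q},\]
with a sign independent of $\chi_0$. The exponential in \eqref{eq:CS} is therefore a factor of modulus one independent of $\chi_0$, times $\prod_{Q\in\Sc'}\chi_0(Q)$, where
\[\Sc'=\{Q\in\Sc:\ c_Q\text{ odd},\ \chi_i(Q)\neq\chi_i'(Q)\text{ for }1\le i<t\}.\]
If $\Sc'$ is nonempty, Lemma \ref{lem:bias}(2) with $K=M-m$ bounds the average over $\chi_0$ by $8q^{-m}$.

We claim that $\Sc'$ is nonempty whenever the characters $\chi_i,\chi_i'$ $(1\le i<t)$ ramify at $2(t-1)$ distinct primes. Choose $k\in I$ with $c_k$ odd; note that $k\ge3$. For a nonempty subset $A$ of $\{1,\dots,t-1\}$, the character $\psi_A=\prod_{i\in A}\chi_i\chi_i'$ has a conductor of degree $4m|A|$. In \eqref{eq:Weil2} with $d=k$, the places of degree less than $k$, including infinity, contribute at most $3q^{k/2}$. Hence
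\[k\,\Big|\sum_{\deg Q=k}\psi_A(Q)\Big|\le(4m|A|+1)q^{k/2}\le4sm\,q^{k/2}.\]
Expanding the product and using \eqref{eq:ppt}, we find
\[k\sum_{\deg Q=k}\ \prod_{i=1}^{t-1}\big(1-\chi_i(Q)\chi_i'(Q)\big)\ge q^k-2^{s+1}sm\,q^{k/2}.\]
This is positive by \eqref{eq:qlarge}, because $k>2m$. The claim follows.

By \eqref{eq:collision}, \eqref{eq:qlarge} and \eqref{eq:CS}, we conclude that
\[\Sigma^{2^{t-1}}\le8q^{-m}+4s^2mq^{-m}\le12s^2mq^{-m}\le q^{-m/2}.\]
Thus $\Sigma\le q^{-m/2^t}\le q^{-m/2^s}$.\qed

\end{document}
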